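# Realizability and lifetime of ergodicity breaking in well-behaved Generalized Langevin Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that ergodicity breaking in Generalized Langevin Equations (GLE) with positive, exponentially decaying memory kernels is not stochastically realizable, and hence cannot be observed (arXiv:2403.05437). We show that it is realizable, and we determine how long it survives a perturbation. For any three or more real relaxation rates there is a positive, strictly decreasing, realizable kernel that breaks ergodicity. The Plyukhin model is realizable up to and including its threshold. For every realizable kernel with finitely many modes, any potential that is neither constant nor harmonic restores mixing. In a periodic potential of size $\varepsilon$ the undamped oscillation has a lifetime of exact order $\varepsilon^{-2}$, and we obtain the velocity autocorrelation function uniformly in time from an explicit diffusion. For one undamped frequency, the limiting energy correlation decays as a stretched exponential with sharp exponent $2/3$.

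## I. Introduction

In Kubo's description of Brownian motion with memory [1], a particle in a potential $U$ obeys

$$\dot x=v,\qquad \dot v=-U'(x)-\int_0^t h(t-\tau)\,v(\tau)\,d\tau+R(t). \tag{1}$$

The mass and $k_BT$ are set to one, and the thermal force $R$ is uncorrelated with $v(0)$. We consider real kernels with finitely many modes,

$$h(t)=H_0\,\delta(t)+\sum_{k=1}^N h_k e^{-\lambda_k t},\qquad \hat h(s)=H_0+\sum_{k=1}^N\frac{h_k}{s+\lambda_k}. \tag{2}$$

Here $H_0\ge0$, $h_k\neq0$, the $\lambda_k$ are distinct with $\operatorname{Re}\lambda_k>0$, and the friction $\eta=\hat h(0)$ is positive. The kernel is called *well-behaved* if, in addition, $h\ge0$. For $U=0$ the velocity autocorrelation function $C(t)$ has Laplace transform

$$\hat C(s)=\frac1{s+\hat h(s)}. \tag{3}$$

Ergodicity is broken when $\hat C$ has poles $\pm i\omega$, so that $C$ oscillates forever.

Plyukhin [2] found a kernel (2) with this property. It is impulsive and changes sign, and he left open the case of nonsingular noise. Undamped modes also occur for band-limited baths [3–5], and for the triangular kernel of Levin and Nohel [6]. These kernels are not of the form (2).

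Procopio, Pezzotti and Giona [7], using the theory of [8], asked whether such dynamics can be generated by a thermal force at all. They proved that it cannot for two real modes. They stated that the same holds for any number of real modes with $h>0$, and concluded that the phenomenon is unobservable. For Plyukhin's kernel their numerical search stopped just short of the threshold.

This article settles the question as follows.

- The two-mode theorem of [7] is optimal: its extension fails for every $N\ge3$ and every choice of real rates (Theorem 1). Plyukhin's kernel is realizable at its threshold (Section IV).
- The real obstruction is nonlinearity. Every potential with $U'''\not\equiv0$ restores mixing, although a periodic one never opens a spectral gap (Theorem 2).
- In a periodic potential of size $\varepsilon$, ergodicity breaking remains visible for times of order $\varepsilon^{-2}$ and no longer. Its decay is given by an explicit law (Theorems 3 and 4).

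The ergodic theorems for nonlinear GLE closest to ours [9–11] assume a nonvanishing noise spectrum or a strictly stable friction matrix. Both assumptions fail here. For the different case $\eta=0$, simulations show that a periodic potential suppresses ballistic diffusion [12].

Our tools are classical: the positive real lemma [13], applied to GLE in [14], Hörmander's brackets [15], and averaging by perturbed test functions [16,17]. A related weak coupling limit is proved in [18]. Slow relaxation caused by fast oscillations is known for chains of oscillators and rotors [19,20].

## II. Dynamic GLE theory

In [7,8] the free GLE is written with one memory variable per mode,

$$\dot v=-H_0v-\sum_kh_kz_k+\text{noise},\qquad \dot z_k=-\lambda_kz_k+v+\text{noise}.$$

It is *stochastically realizable* if the white-noise intensities can be chosen so that there is a stationary state with $\langle v^2\rangle=1$ and $\langle vz_k\rangle=0$. The velocity autocorrelation in that state is $C$.

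The next lemma is a standard consequence of the positive real lemma. Put $\rho(\nu)=\operatorname{Re}\hat h(i\nu)$.

**Lemma 1.** *The GLE is realizable if and only if $\rho\ge0$ on $\mathbb R$. In that case there are real matrices $A,\beta$ and a unit vector $e\in\mathbb R^{N+1}$, cyclic for $A$ and for $A^T$, such that*

$$A+A^T=-2\beta\beta^T,\qquad C(t)=e\cdot e^{tA}e. \tag{4}$$

*Moreover $\mathbb R^{N+1}=\mathcal D\oplus\mathcal B$ orthogonally and $A=\Omega\oplus A_c$. The block $\Omega$ is antisymmetric and invertible, the eigenvalues of $A_c$ have negative real part, and the range of $\beta$ lies in $\mathcal B$. The eigenvalues $\pm i\omega_1,\dots,\pm i\omega_m$ of $\Omega$ are simple, and are the imaginary roots of $s+\hat h(s)=0$.*

*Proof.* If the GLE is realizable, $C$ is a covariance function. Then $\operatorname{Re}\hat C\ge0$ for $\operatorname{Re}s>0$, and (3) gives $\rho\ge0$.

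Conversely, let $\rho\ge0$. By the maximum principle $\hat C$ is positive real, and it has degree $N+1$. The positive real lemma [13] states that a strictly proper positive real rational function has a minimal realization $e\cdot(s-A)^{-1}e$ with $A+A^T\le0$. This gives (4), with $|e|^2=C(0)=1$. Minimality means that $e$ is cyclic for $A$ and $A^T$, and implies that the eigenvalues of $A$ are the poles of $\hat C$. The stationary state is exhibited after (5) below.

If $A\phi=i\omega\phi$, then (4) gives $\beta^T\phi=0$ and $A^T\phi=-i\omega\phi$. Hence the real span $\mathcal D$ of these eigenvectors reduces $A$, and $A$ is antisymmetric on it. Cyclicity gives simplicity, and $\eta>0$ excludes $\omega=0$. ∎

The corresponding stochastic dynamics, for any potential, is

$$dx=v\,dt,\qquad dy=\big(Ay-U'(x)\,e\big)dt+\sqrt2\,\beta\,dW,\qquad v=e\cdot y. \tag{5}$$

It preserves the Gibbs measure $\pi\propto e^{-U(x)-|y|^2/2}$. Eliminating the components of $y$ orthogonal to $e$ gives (1). By (4), $R$ is then a stationary Gaussian process with covariance $h(|t|)$, independent of $x(0)$ and $v(0)$. The eliminated components form a minimal realization of $\hat h-H_0$, so a linear change turns them into the $z_k$, with $\langle vz_k\rangle=0$.

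Write $y=(u,q)$ and $e=(e_d,e_c)$ in $\mathcal D\oplus\mathcal B$, and put $v_d=e_d\cdot u$, $v_c=e_c\cdot q$. Then

$$C(t)=\sum_{j=1}^m w_j\cos\omega_jt+C_c(t),\qquad w_j>0,\qquad C_c(t)=e_c\cdot e^{tA_c}e_c. \tag{6}$$

Since $e_d\cdot\Omega^{-1}e_d=0$, we have $\int_0^\infty C_c\,dt=\hat C(0)=1/\eta$. In particular $e_c\ne0$.

Finally, let $b=-\Omega^{-1}e_d$ and $X=x-b\cdot u$. Using $b\cdot\Omega u=v_d$ and $b\cdot e_d=0$, Eq. (5) becomes

$$dX=v_c\,dt,\qquad du=(\Omega u-U'e_d)\,dt,\qquad dq=(A_cq-U'e_c)\,dt+\sqrt2\,\beta\,dW, \tag{7}$$

where $U'=U'(X+b\cdot u)$. For $U=0$ the variable $u$ receives neither noise nor friction, and $|u|^2$ is conserved.

## III. Real-mode dynamics

**Theorem 1.**

*(a) A realizable kernel with $m$ undamped frequencies has $N\ge2m+1$ if $H_0=0$, and $N\ge2m$ if $H_0>0$. If its non-impulsive part is convex, then $m=0$.*

*(b) Let $N\ge3$, $0<\lambda_1<\dots<\lambda_N$ and $\omega^2\ge7\lambda_N^2$. There is a positive, strictly decreasing, realizable kernel with these rates and $H_0=0$ for which $\omega$ is undamped. Its even extension is of class $C^{2N-6}$.*

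*Proof.* (a) The function

$$\rho(\nu)=H_0+\sum_k\frac{h_k\lambda_k}{\nu^2+\lambda_k^2}$$

is rational in $\nu^2$. Its numerator is nonzero and has degree at most $N$, or $N-1$ if $H_0=0$. Each undamped frequency is a zero of $\rho\ge0$, hence a zero of order at least two. This gives the bounds.

If the non-impulsive part $h_r$ is convex, two integrations by parts give, for $\nu\ne0$,

$$\rho(\nu)=H_0+\nu^{-2}\int_0^\infty h_r''(t)(1-\cos\nu t)\,dt>0.$$

(b) For $c>0$ define the $h_k$ by partial fractions:

$$\rho(\nu)=\frac{c\,(\nu^2-\omega^2)^2}{\prod_k(\nu^2+\lambda_k^2)},\qquad h_k\lambda_k=\frac{c\,(\lambda_k^2+\omega^2)^2}{\prod_{j\ne k}(\lambda_j^2-\lambda_k^2)}. \tag{8}$$

The kernel is realizable by Lemma 1. Its smoothness follows from $\rho=O(\nu^{4-2N})$.

Fix $t>0$ and put $n=N-1$, $g(\mu)=e^{-t\sqrt\mu}$ and $F(\mu)=(\mu+\omega^2)^2g(\mu)$. By (8), $-h'(t)$ equals $(-1)^nc$ times the divided difference of $F$ at $\lambda_1^2,\dots,\lambda_N^2$. So for some $\mu\in(\lambda_1^2,\lambda_N^2)$,

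$$-h'(t)=\frac c{n!}\Big[Y^2g_n-2nYg_{n-1}+n(n-1)g_{n-2}\Big],$$

where $Y=\mu+\omega^2$ and $g_j=(-1)^jg^{(j)}(\mu)>0$.

Differentiating the identity $4\mu g''+2g'=t^2g$ a further $n-2$ times gives $\mu g_n\ge(n-\frac32)g_{n-1}$. Since $Y\ge8\mu$ and $n\ge2$,

$$Yg_n\ge(8n-12)\,g_{n-1}\ge2n\,g_{n-1}.$$

Therefore $h'<0$, and $h>0$ because $h$ tends to zero.

It remains to make $\omega$ undamped. We have $\rho(\omega)=0$ and

$$\operatorname{Im}\hat h(i\omega)=\frac1\omega\int_0^\infty h'(t)(1-\cos\omega t)\,dt<0.$$

This quantity is proportional to $c$, so exactly one $c>0$ gives $\hat h(i\omega)=-i\omega$. ∎

Part (a) contains the two-mode theorem of [7]. Part (b) disproves its extension, and provides the nonsingular examples asked for in [2].

The condition on $\omega$ is only sufficient. A simple example outside it is

$$h(t)=\tfrac12\big(49e^{-t}-80e^{-2t}+45e^{-3t}\big). \tag{9}$$

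This kernel is strictly decreasing because $160^2<4\cdot49\cdot135$. Also

$$s+\hat h(s)=\frac{(s^2+6)(s^2+6s+12)}{(s+1)(s+2)(s+3)},$$

which gives

$$C(t)=\tfrac56\cos\sqrt6\,t+\tfrac16e^{-3t}\big(\cos\sqrt3\,t+\sqrt3\sin\sqrt3\,t\big).$$

Its realizability can be checked directly in the variables of [7]. With a single white noise $\xi$, take

$$\dot v=-\sum_kh_kz_k,\qquad \dot z_k=-k\,z_k+v+\sqrt2\,\beta_k\,\xi,\qquad (\beta_1,\beta_2,\beta_3)=\sqrt{12}\,\big(\tfrac17,\tfrac14,\tfrac13\big).$$

The moments $\langle v^2\rangle=1$, $\langle vz_k\rangle=0$ and $\langle z_jz_k\rangle=2\beta_j\beta_k/(j+k)$ are stationary provided that $\sum_kh_k\langle z_jz_k\rangle=1$ for $j=1,2,3$. All three identities hold.

With an impulsive term, two real modes suffice. The positive kernel $\delta(t)+27e^{-t}-24e^{-2t}$ has $C(t)=\frac34\cos\sqrt8\,t+\frac14e^{-4t}$, which is a covariance function.

## IV. The Plyukhin dynamics

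Consider $h(t)=\delta(t)+\alpha\,e^{-t/2}\sin(\sqrt3\,t/2)$. Its friction is $\eta=1+\sqrt3\,\alpha/2$, and

$$\rho(\nu)=\frac{\nu^4-\eta\,\nu^2+\eta}{\nu^4-\nu^2+1}.$$

For $\eta>0$, Lemma 1 shows that the model is realizable exactly when $\eta\le4$, that is, when $\alpha\le2\sqrt3$. This is the ergodicity-breaking threshold of [2]. The gap between $3.449$ and $2\sqrt3$ left undecided in [7] is therefore absent.

At the threshold, $C(t)=\frac12(\cos\sqrt2\,t+e^{-2t})$. An explicit realization is

$$v=\frac{u_1+q}{\sqrt2},\qquad \dot u_1=-\sqrt2\,u_2,\qquad \dot u_2=\sqrt2\,u_1,\qquad dq=-2q\,dt+2\,dW.$$

A search over strictly positive definite noise matrices cannot reach this point. Any noise entering an undamped mode would make its variance grow linearly, so $\beta\beta^T$ must be singular.

## V. Dynamics in an external potential

From now on $h$ is any realizable kernel (2), and it need not be positive. The potential $U$ is smooth. Either it is $2\pi$-periodic and $x$ lies on the circle, or $U\to\infty$ at infinity and $e^{-U}$ is integrable. Let $P_t$ be the transition semigroup of (5) on $L^2(\pi)$. Inner products are conjugate-linear in the first argument.

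**Theorem 2.**

*(a) If $U'''\not\equiv0$, then $\langle g,P_tf\rangle\to\langle g,1\rangle\langle1,f\rangle$ for all $f,g\in L^2(\pi)$. In particular the velocity autocorrelation tends to zero.*

*(b) If $U$ is periodic and $m\ge1$, then $P_t$ has norm one on mean-zero functions, for every $t$.*

*Proof of (a).* The generator is $Y+\beta\beta^T\!:\!\nabla_y^2$, where $Y=v\,\partial_x+(Ay-U'e)\cdot\nabla_y$. By density we may take $f\in C_c^\infty$. Then $P_tf$ solves the backward equation in distributions, and

$$\int_0^\infty\|\beta^T\nabla_yP_tf\|^2dt\le\tfrac12\|f\|^2. \tag{10}$$

If all derivatives of $U$ of order at least two are bounded, (10) is the usual energy estimate for a smooth solution. Otherwise, replace $U$ by a potential that agrees with it on a large interval and is quadratic far out. The process does not explode, since the generator applied to $U+|y|^2/2$ is bounded above. So the modified solutions converge pointwise and boundedly, and both assertions pass to the limit.

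Let $t_n\to\infty$. Along a subsequence, $P_{t_n+t}f$ converges weak-$*$ to a bounded function $F(t,x,y)$, with $t\in\mathbb R$. By (10),

$$\beta^T\nabla_yF=0,\qquad \partial_tF=YF.$$

Consequently, if a smooth vector field $Z$ in $(x,y)$ annihilates $F$ on an open set of $(x,y)$, then so does $[Z,Y]$. For a constant field $\partial_{(c,p)}=c\,\partial_x+p\cdot\nabla_y$,

$$[\partial_{(c,p)},Y]=\partial_{(e\cdot p,\,Ap)}-c\,U''\,\partial_{(0,e)}. \tag{11}$$

We have $\beta\ne0$ because $e_c\ne0$, and $e$ is cyclic for $A^T$. So some column $\beta_i$ and some $j\ge0$ satisfy $e\cdot A^j\beta_i\ne0$. Take the least such $j$ for this column, and iterate (11) starting from $\partial_{(0,\beta_i)}$. This yields a constant field $Z=\partial_{(c_0,p_0)}$ with $c_0\ne0$ and $ZF=0$ everywhere. Hence $F$ is also annihilated by

$$[Z,[Z,Y]]=-c_0^2\,U'''\,\partial_{(0,e)}.$$

Choose an interval $O$ on which $U'''\ne0$. Let $S$ be the space of pairs $(c,p)$ whose field annihilates $F$ for $x\in O$. It contains $(0,e)$, and by (11) it is invariant under $(c,p)\mapsto(e\cdot p,Ap)$. Since $e$ is cyclic, $S$ projects onto the whole $p$-space.

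If $S$ were a proper subspace, it would be the graph $c=\phi(p)$ of a linear form with $\phi(e)=0$ and $\phi(Ap)=e\cdot p$. Taking $p=A^{-1}e$ gives

$$0=e\cdot A^{-1}e=-1/\eta,$$

which is false. So for $x\in O$ the function $F$ is independent of $(x,y)$, and then also of $t$.

Every integral line of $Z$ crosses $\{x\in O\}$, because $c_0\neq0$. Therefore $F$ is constant everywhere, and by invariance of $\pi$ the constant is $\langle1,f\rangle$. Finally, $t\mapsto\langle g,P_tf\rangle$ is uniformly continuous, so weak convergence of its translates implies convergence of its values.

*Proof of (b).* Let $E=|u|^2/2+U(x)$. By (7), $dE=U'(x)\,v_c\,dt$. Start the process from $\pi$ conditioned on $\{E\ge\Lambda\}$, and let $\Lambda\to\infty$. Then $|u(0)|\to\infty$, the variable $q(0)$ remains standard Gaussian, and $E(0)-\Lambda$ converges in law to an exponential variable.

On $[0,t]$ write $x(s)=b\cdot e^{s\Omega}u(0)+r(s)$. Since $U'$ is bounded, (7) shows that $(r,v_c)$ is tight in the space of continuous paths.

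For each unit vector $\hat u$, the derivative of $b\cdot e^{s\Omega}\hat u$ is $e_d\cdot e^{s\Omega}\hat u$. It is analytic and, by cyclicity, not identically zero. Integrate by parts away from its zeros, and use compactness of the unit sphere. This shows that for $k\ne0$,

$$\exp(ik\,b\cdot e^{s\Omega}u)\rightharpoonup0\quad\text{in }L^2[0,t]\quad\text{as }|u|\to\infty.$$

Expanding $U'$ in its Fourier series, which has no constant term, we obtain $E(t)-E(0)\to0$ in probability.

Thus $f=\mathbf 1_{\{E\ge\Lambda\}}$ satisfies $\langle f,P_tf\rangle/\|f\|^2\to1$ and $\langle1,f\rangle/\|f\|\to0$. This proves (b). ∎

## VI. The lifetime of the undamped modes

Let $m\ge1$ and $U=\varepsilon V$, where $V(x)=\sum_kV_ke^{ikx}$ is smooth and not constant. Write $P_t^\varepsilon$, $\pi_\varepsilon$ and $C^\varepsilon$ for the semigroup, the Gibbs measure and the velocity autocorrelation. Let $\gamma$ be the standard Gaussian measure on $\mathcal D$. It is the law of $u$ under every $\pi_\varepsilon$.

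For $\varepsilon=0$, the mean square displacement of $X$ is

$$M(t)=2\int_0^t(t-s)\,C_c(s)\,ds=\frac{2t}\eta+O(1).$$

The equilibrium correlation $\langle V'(x(0))V'(x(t))\rangle$ of the free motion, conditioned on $u(0)=u$, is

$$\kappa(t,u)=\sum_{k\ne0}k^2|V_k|^2\exp\Big(ik\,b\cdot(e^{t\Omega}u-u)-\tfrac12k^2M(t)\Big).$$

Let $G$ be the closure of $\{e^{t\Omega}\}$. It is a torus, with normalized Haar measure $dg$. Define

$$K_0(u)=\int_0^\infty\kappa(t,u)\;e_d\,(e^{-t\Omega}e_d)^T\,dt,\qquad K(u)=\int_Gg^TK_0(gu)\,g\,dg, \tag{12}$$

and

$$\bar Lf=\nabla\cdot(K\nabla f)-u\cdot K\nabla f. \tag{13}$$

The matrix $K$ is real, smooth and bounded together with all its derivatives. It need not be symmetric.

Put $\mathcal R_tf(u)=f(e^{t\Omega}u)$. Let $a_j$ be the complex linear functions, orthonormal in $L^2(\gamma)$, such that $\mathcal R_ta_j=e^{i\omega_jt}a_j$ and $v_d=\sum_j\sqrt{w_j/2}\,(a_j+\bar a_j)$.

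**Theorem 3.** *The operator $\bar L$ is elliptic. It generates a Markov semigroup $Q_\tau$ on $L^2(\gamma)$, and $Q_\tau f\to\int f\,d\gamma$ as $\tau\to\infty$. For every $f\in L^2(\gamma)$,*

$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\ \big\|P_t^\varepsilon f-\mathcal R_tQ_{\varepsilon^2t}f\big\|_{L^2(\pi_\varepsilon)}=0. \tag{14}$$

*Consequently, with $\Phi_j(\tau)=\langle a_j,Q_\tau a_j\rangle$,*

$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\ \Big|C^\varepsilon(t)-C_c(t)-\sum_jw_j\operatorname{Re}\big[e^{i\omega_jt}\,\Phi_j(\varepsilon^2t)\big]\Big|=0. \tag{15}$$

*Each envelope satisfies $\Phi_j(0)=1$ and $\Phi_j(\infty)=0$. If $\Delta(t)$ is the mean square displacement of the free particle, then*

$$\Phi_j'(0)=-\frac{w_j}2\sum_kk^2|V_k|^2\int_0^\infty e^{-i\omega_jt-k^2\Delta(t)/2}\,dt,\qquad \operatorname{Re}\Phi_j'(0)<0. \tag{16}$$

Thus $C^\varepsilon$ is indistinguishable from the nonergodic function (6) for $t\ll\varepsilon^{-2}$, and it is negligible for $t\gg\varepsilon^{-2}$. No nonresonance condition on the $\omega_j$ is required.

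The proof has five steps. Each character $\chi$ of $G$ has a frequency $\nu_\chi$, defined by $\chi(e^{t\Omega})=e^{i\nu_\chi t}$, and distinct characters have distinct frequencies. The space $L^2(\gamma)$ is the orthogonal sum of the subspaces

$$\mathcal H_\chi=\{f:\ f(gu)=\chi(g)f(u)\text{ for all }g\in G\}.$$

**Step 1: ellipticity.** We first show that

$$S_k(\nu):=\int_0^\infty\cos(\nu t)\,e^{-k^2M(t)/2}\,dt>0\qquad(k\ne0,\ \nu\in\mathbb R). \tag{17}$$

The spectral density $\sigma$ of $C_c$ is rational, nonnegative and not identically zero. Moreover

$$\tfrac12M(t)=\int_{\mathbb R}(1-\cos\omega t)\,\frac{\sigma(\omega)}{\omega^2}\,d\omega.$$

Split $k^2\sigma/\omega^2=n_1+n_2$, with $n_2=k^2\sigma/(1+\omega^2)$. Both parts are nonnegative, and $n_2$ is integrable and almost everywhere positive.

The function $\exp\big(-\int(1-\cos\omega t)\,n_1\,d\omega\big)$ is an integrable characteristic function, by the Lévy–Khintchine formula. It therefore corresponds to a bounded continuous probability density $p_1$. Expanding the remaining exponential gives

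$$\frac{S_k}\pi=e^{-\|n_2\|_1}\sum_{l\ge0}\frac{p_1*n_2^{*l}}{l!}\ \ge\ e^{-\|n_2\|_1}\,p_1*n_2>0.$$

For real $\xi\in\mathcal D$, put $\psi_k(g)=e^{ik\,b\cdot gu}\,(e_d\cdot g\xi)$. Parseval's identity on $G$ turns (12) into

$$\xi\cdot K(u)\xi=\sum_{k\ne0}k^2|V_k|^2\sum_\chi|\hat\psi_k(\chi)|^2\,S_k(\nu_\chi). \tag{18}$$

By (17), this vanishes only if $e_d\cdot g\xi=0$ for all $g\in G$. Cyclicity then gives $\xi=0$.

**Step 2: the limit semigroup.** On $C_c^\infty$ we have

$$\langle\phi,\bar Lf\rangle=-\int\nabla\bar\phi\cdot K\nabla f\,d\gamma,$$

so $\bar L$ is dissipative.

Suppose that a real $\psi\in L^2(\gamma)$ is orthogonal to $(1-\bar L)C_c^\infty$. By ellipticity $\psi$ is smooth and $\bar L^*\psi=\psi$, where $\bar L^*$ is (13) with $K^T$ in place of $K$. Hence $\bar L^*(\psi^2)\ge2\psi^2$. Testing against a standard cutoff $\theta(u/\Lambda)$ gives

$$2\int\theta(u/\Lambda)\,\psi^2\,d\gamma\le \text{const}\int_{|u|\ge\Lambda}\psi^2\,d\gamma\to0.$$

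So $\psi=0$. By the Lumer–Phillips theorem, the closure of $\bar L$ generates a contraction semigroup $Q_\tau$, with core $C_c^\infty$.

For real $f$, the inequality $\langle(f-1)_+,\bar Lf\rangle\le0$ passes to the closure. It implies that the normalized resolvents, and hence $Q_\tau$, preserve $\{f\le1\}$. Since $Q_\tau$ also preserves $\gamma$-means, it is Markov. It is the transition semigroup of the nonexplosive elliptic diffusion (13).

Let $f$ be bounded with mean zero. The Dirichlet energy of $Q_\tau f$ is integrable in $\tau$, so it tends to zero along a sequence. Boundedness and the Poincaré inequality on balls then show that a subsequence converges in $L^2(\gamma)$ to a constant, necessarily zero. As $\|Q_\tau f\|$ is nonincreasing, $Q_\tau f\to0$. The general case follows by density.

Finally, $K(gu)=gK(u)g^T$. Hence $Q_\tau$ preserves each $\mathcal H_\chi$, and $C_c^\infty\cap\mathcal H_\chi$ is a core there.

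**Step 3: correctors.** The generator of (7) is $L_0+\varepsilon L_1$, where

$$L_1=-V'(x)\,\partial_v,\qquad \partial_v=e_d\cdot\nabla_u+e_c\cdot\nabla_q.$$

Fix $f\in C_c^\infty\cap\mathcal H_\chi$ and write $\nu=\nu_\chi$, so that $L_0f=i\nu f$.

The free dynamics is Gaussian. With the bounded vector $\ell(t)=\int_0^te^{sA_c^T}e_c\,ds$,

$$P_t^0\big[e^{ikX}\phi(u)\big]=\phi(e^{t\Omega}u)\exp\Big(ikX+ik\,\ell(t)\cdot q-\tfrac12k^2\big(M(t)-|\ell(t)|^2\big)\Big). \tag{19}$$

The function $L_1f$ is a rapidly convergent sum of such terms with $k\ne0$. Therefore

$$f_1=\int_0^\infty e^{-i\nu t}P_t^0L_1f\,dt$$

is bounded together with all its derivatives, and $(L_0-i\nu)f_1=-L_1f$.

Put $\varphi=L_1f_1$ and, for $T>0$,

$$f_2^T=\int_0^T\Big(1-\frac tT\Big)e^{-i\nu t}P_t^0\varphi\,dt,\qquad \varphi_T=\frac1T\int_0^Te^{-i\nu t}P_t^0\varphi\,dt.$$

For fixed $T$, the function $f_2^T$ is bounded with all its derivatives, and $(L_0-i\nu)f_2^T=\varphi_T-\varphi$. Thus $f_\varepsilon=f+\varepsilon f_1+\varepsilon^2f_2^T$ satisfies

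$$\varepsilon^{-2}(L_0+\varepsilon L_1-i\nu)f_\varepsilon=\varphi_T+\varepsilon L_1f_2^T. \tag{20}$$

Let $\bar\varphi(u)$ be the $\pi_0$-average of $\varphi$ over $(X,q)$. Then $P_t^0(\varphi-\bar\varphi)\to0$ in $L^2(\pi_0)$. Indeed, the analogous statement follows from the Gaussian transition law for the functions $e^{ikX+ip\cdot q}\phi(u)$, and these span a dense set. The mean ergodic theorem for $\mathcal R_t$ now shows that $\varphi_T$ converges, as $T\to\infty$, to the orthogonal projection of $\varphi$ on $\mathcal H_\chi$.

**Step 4: the projection is $\bar Lf$.** Take $\phi\in C_c^\infty\cap\mathcal H_\chi$, with inner products in $L^2(\pi_0)$. Gaussian integration by parts gives

$$\langle\phi,L_1f_1\rangle=-\langle L_1\phi,f_1\rangle-\langle vV'\phi,f_1\rangle. \tag{21}$$

The last term vanishes. To see this, note that $V\phi$ does not depend on $q$, so the noise does not act on it. The product rule and invariance of $\pi_0$ then give $\langle V\phi,L_0f_1\rangle=-\langle L_0(V\phi),f_1\rangle$. Since $L_0(V\phi)=vV'\phi+i\nu V\phi$,

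$$\langle vV'\phi,f_1\rangle=-\langle V\phi,(L_0-i\nu)f_1\rangle=\langle V\phi,L_1f\rangle=-\int VV'\,\bar\phi\;e_d\cdot\nabla f\,d\pi_0=0.$$

The final equality holds because $x$ is uniform and independent of $u$.

For the remaining term in (21), use the definition of $\kappa$ and the identity $(\nabla f)(e^{t\Omega}u)=e^{i\nu t}e^{t\Omega}\nabla f(u)$. They give

$$\langle\phi,\varphi\rangle=-\int\nabla\bar\phi\cdot K_0\nabla f\,d\gamma=-\int\nabla\bar\phi\cdot K\nabla f\,d\gamma=\langle\phi,\bar Lf\rangle. \tag{22}$$

The middle equality follows by substituting $gu$ for $u$ and averaging over $G$, since $\phi$ and $f$ have the same character. Hence $\varphi_T\to\bar Lf$.

**Step 5: convergence.** Let $T=T(\varepsilon)\to\infty$ slowly enough that $\varepsilon f_2^T$ and $\varepsilon L_1f_2^T$ tend to zero uniformly. Then $f_\varepsilon\to f$, and (20) converges to $\bar Lf$. The norms of $L^2(\pi_\varepsilon)$ and $L^2(\pi_0)$ differ by a factor $1+O(\varepsilon)$.

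We apply the Trotter–Kato theorem [21, Ch. 1, Thm. 6.1]. It states that contraction semigroups converge, uniformly on bounded time intervals, if each element of a core of the limit generator can be approximated in this way. Thus, for every $f\in\mathcal H_\chi$,

$$e^{-i\nu\tau/\varepsilon^2}P^\varepsilon_{\tau/\varepsilon^2}f\to Q_\tau f\qquad\text{uniformly for }\tau\le\tau_0.$$

To treat $\tau\ge\tau_0$, subtract the mean of $f$. By contractivity, both sides then have norm at most $\|Q_{\tau_0}f\|+o(1)$. By Step 2 this is small for large $\tau_0$. So (14) holds on each $\mathcal H_\chi$, and on $L^2(\gamma)$ by linearity and density.

Variation of constants in (7) gives

$$P_t^\varepsilon v_c=e_c\cdot e^{tA_c}q+O(\varepsilon)$$

uniformly in time and in the initial state. Under $\pi_\varepsilon$, the variables $u$ and $q$ are independent standard Gaussians. Applying (14) to $v_d$ therefore yields (15).

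Finally, a cutoff shows that $a_j$ is in the domain of $\bar L$. Equation (22) with $\phi=f=a_j$ gives (16), because

$$\int\kappa(t,u)\,d\gamma=\sum_kk^2|V_k|^2e^{-k^2\Delta(t)/2}.$$

The real part of $\Phi_j'(0)$ is negative by ellipticity. ∎

## VII. A single undamped frequency

Let $m=1$, with frequency $\omega$ and weight $w$. This covers (9) and the Plyukhin model. The energy $I=|u|^2/2$ of the undamped mode has law $e^{-I}dI$. On functions of $I$,

$$\bar Lf=e^I\big(e^{-I}\,d(I)\,f'\big)',\qquad d(I)=u\cdot K(u)u.$$

Take $\xi=u$ in (18). Then $ik\,\psi_k$ is the derivative of $e^{ik\,b\cdot gu}$ along the rotation, and the Bessel expansion of this exponential gives

$$d(I)=\omega^2\sum_{k\ne0}|V_k|^2\sum_{n\in\mathbb Z}n^2J_n(kr)^2\,S_k(n\omega),\qquad r=\frac{\sqrt{2wI}}\omega. \tag{23}$$

For example, the Plyukhin model at threshold with $V=\cos x$ has

$$M(t)=\frac t2-\frac{1-e^{-2t}}4,\qquad d(I)=\sum_{n\in\mathbb Z}n^2J_n\big(\sqrt{I/2}\big)^2S_1(\sqrt2\,n).$$

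Let $\Gamma(\tau)=\langle I-1,Q_\tau(I-1)\rangle$. By (14), the equilibrium autocovariance of $I$ at time $t$ equals $\Gamma(\varepsilon^2t)+o(1)$, uniformly in $t$.

**Theorem 4.** *There are constants $c_1,c_2>0$, depending on $h$ and $V$, such that for all $\tau\ge1$,*

$$c_1\,e^{-c_2\tau^{2/3}}\le\Gamma(\tau)\le c_2\,e^{-c_1\tau^{2/3}}.$$

*Proof.* Below, $c$ and $c'$ are positive constants that may change from line to line. We first show that

$$c\,\min(I,I^{-1/2})\le d(I)\le c'\min(I,I^{-1/2}). \tag{24}$$

For bounded $I$ this follows from ellipticity and boundedness of $K$.

For large $I$, the lower bound follows by keeping the terms $n=1,2$ for one $k$ with $V_k\ne0$. Indeed, (17) holds and $J_1(s)^2+J_2(s)^2\sim2/(\pi s)$.

For the upper bound, note that $M'(0)=0$ and that all derivatives of $M$ are bounded on $[0,\infty)$. Four integrations by parts in (17) give $S_k(\nu)\le c'k^8\nu^{-4}$. For $|n|\le|k|r/2$, stationary phase gives $J_n(kr)^2\le c'/r$. For larger $|n|$ we use $n^2S_k(n\omega)\le c'k^8/r^2$ and $\sum_nJ_n^2=1$. Since $V_k$ decays rapidly, $d\le c'/r$. This proves (24).

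On functions of $I$, the semigroup $Q_\tau$ is self-adjoint, with Dirichlet form

$$\mathcal E(F)=\int_0^\infty d(I)\,F'(I)^2\,e^{-I}\,dI.$$

In both bounds below we take $\Lambda=\tau^{2/3}\ge1$.

*Upper bound.* We use a weak Poincaré inequality in the sense of [22]. Integration by parts on $[1,\Lambda]$ and the Cauchy–Schwarz inequality on $[0,1]$ give

$$\int_0^\Lambda\big(F-F(1)\big)^2e^{-I}dI\le c'\int_0^\Lambda\min(I,1)\,F'^2\,e^{-I}dI.$$

Together with (24), this implies

$$\operatorname{Var}F\le c'\Lambda^{1/2}\,\mathcal E(F)+4\|F\|_\infty^2e^{-\Lambda}.$$

Apply it to $F_s=Q_s\min(I,\Lambda)$. This function is bounded by $\Lambda$ and satisfies $\frac d{ds}\operatorname{Var}F_s=-2\mathcal E(F_s)$. Gronwall's lemma yields

$$\operatorname{Var}F_\tau\le e^{-c\tau\Lambda^{-1/2}}+4\Lambda^2e^{-\Lambda}.$$

Since $\|I-\min(I,\Lambda)\|^2=2e^{-\Lambda}$, the upper bound follows.

*Lower bound.* Let $\phi=\min\big((I-\Lambda)_+,1\big)$. Both $\phi$ and $I-\phi$ are nondecreasing.

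A one-dimensional diffusion preserves monotone functions, as one sees by coupling two copies when they meet. Also, two nondecreasing functions of one variable have nonnegative covariance. Hence

$$\Gamma(\tau)\ge\operatorname{Cov}(\phi,Q_\tau\phi)\ge\operatorname{Var}\phi\;\exp\big(-\tau\,\mathcal E(\phi)/\operatorname{Var}\phi\big).$$

The second inequality is Jensen's, applied to the spectral measure of $\phi-\int\phi\,d\gamma$.

Now $\operatorname{Var}\phi\ge c\,e^{-\Lambda}$, and (24) gives $\mathcal E(\phi)\le c'\Lambda^{-1/2}e^{-\Lambda}$. So $\Gamma(\tau)\ge c\exp(-\Lambda-c'\tau\Lambda^{-1/2})$, as required. ∎

## VIII. Concluding remarks

Stochastic realizability does not forbid ergodicity breaking. The two are compatible when the noise spectrum vanishes at a frequency where the reactive part of the memory balances inertia. Convex kernels cannot meet this condition, and neither can two modes without impulsive friction. Three real modes can, even with a positive and strictly decreasing kernel.

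The phenomenon is nevertheless fragile, because exact ergodicity breaking requires a constant or harmonic potential. In a weak periodic potential it survives as a transient of duration $\varepsilon^{-2}$, with the profile (15) and the initial decay rate (16).

The decay of this transient is not governed by a single rate. A mode of large amplitude sweeps over many periods of the potential and averages it out. This mechanism accounts both for the absence of a spectral gap at every $\varepsilon$ and for the exponent $2/3$.

The exponent $2/3$ is proved here for the weak coupling limit only, and we do not determine the exact relaxation rate at fixed $\varepsilon$. The proofs also use the finite number of modes, so they do not cover the band-limited baths of [3–5].
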